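\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Pro}{\mathcal{P}}
\newcommand{\Str}{\mathcal{O}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\n}{\mathbf{n}}
\newcommand{\tX}{\widetilde{X}}
\newcommand{\tY}{\widetilde{Y}}
\newcommand{\tM}{\widetilde{M}}
\newcommand{\tP}{\widetilde{\mathcal{P}}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Hilb}{\operatorname{Hilb}}
\newcommand{\sgn}{\operatorname{sgn}}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
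\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Rem}[Thm]{Remark}
\numberwithin{equation}{section}
\title[Inductive formulas for Procesi bundles]{On inductive formulas for Procesi bundles: wreath products and Young subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
The Procesi bundle on the Hilbert scheme of $n$ points in $\C^2$ is obtained from the one for $n-1$ points by an inductive formula of Haiman and Losev. We prove such a formula for every finite subgroup $\Gamma\subset\operatorname{SL}_2(\C)$, every projective symplectic resolution of $\C^{2n}/(S_n\ltimes\Gamma^n)$ and, up to twists, every Procesi bundle on it. For $S_n$ we extend the formula to all Young subgroups. The correspondence involved is the closure of the graph of the union map, and we show that it is normal and Gorenstein. Finally, we prove that the isospectral Hilbert scheme has rational singularities exactly for $n\leqslant 7$ and is log canonical exactly for $n\leqslant 8$.
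\end{abstract}
\maketitle

\section{Introduction}
\subsection{Procesi bundles}
Let $G$ be a finite subgroup of $\operatorname{Sp}(V)$ and let $X\to V/G$ be a projective symplectic resolution. A {\it Procesi bundle} on $X$ is a $\C^\times$-equivariant vector bundle $\Pro$ without higher self-extensions, equipped with an isomorphism $\End(\Pro)\cong\C[V]\#G$ of graded $\C[V]^G$-algebras. It is {\it normalized} if $\Pro^G=\Str_X$. This can always be arranged by tensoring with a line bundle.

The first example beyond surfaces is due to Haiman. Put $V_n:=(\C^2)^n$ and $H_n:=\Hilb_n(\C^2)$. Let $IH_n:=(V_n\times_{V_n/S_n}H_n)_{red}$ be the isospectral Hilbert scheme and $\eta:IH_n\to H_n$ the projection.

\begin{Thm}[\cite{H1,H2}]\label{Thm:Haiman}
$IH_n$ is normal and Gorenstein (in particular, Cohen-Macaulay), and $\Pro_n:=\eta_*\Str_{IH_n}$ is a normalized Procesi bundle.
\end{Thm}

The remaining infinite series of examples come from the wreath products $\Gamma_n:=S_n\ltimes\Gamma^n$ acting on $V_n$, where $\Gamma\subset\operatorname{SL}_2(\C)$ is finite. Here there are many resolutions, each with several Procesi bundles. Their existence was proved by Bezrukavnikov and Kaledin, \cite{BK}, by quantization in positive characteristic, and they were classified by Losev, \cite{L_Procesi}.

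\subsection{Inductive construction}
Let $\alpha,\beta$ be the morphisms from the nested Hilbert scheme $H_{n,n-1}$ to $H_n$ and to $H_{n-1}\times\C^2$. Haiman's proof yields
\begin{equation}\label{eq:old}
\alpha_*\beta^*(\Pro_{n-1}\boxtimes\Str_{\C^2})\cong\Pro_n,
\end{equation}
where the functors are derived. Losev proved (\ref{eq:old}) starting from the construction of \cite{BK}, see \cite[Theorem 1.2]{L_ind}. He deduced, without polygraphs, that the normalization of $IH_n$ is Gorenstein and maps bijectively to $IH_n$, \cite[Theorem 1.3]{L_ind}.

Formula (\ref{eq:old}) concerns one group, $S_n$, and one subgroup, $S_{n-1}$. We replace the first by any wreath product and, separately, the second by any Young subgroup.

\subsection{Related developments}
Ginzburg, \cite{G}, proved by Hodge theory that the normalization of $IH_n$ is Gorenstein. Scala, \cite{S}, showed that $IH_n$ is canonical for $n\leqslant5$, log canonical for $n\leqslant 7$ and not log canonical for $n\geqslant9$. He conjectured that the exact bounds are $7$ and $8$.

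For cyclic $\Gamma$, fibers of Procesi bundles give the wreath Macdonald polynomials, \cite{BF}. These have been studied through quantum toroidal algebras, see \cite{Wen}, which gives information at the level of $K$-theory. Correspondences realizing parabolic induction for Hilbert schemes are discussed, in the context of mirror symmetry, in \cite{MZ}.

\subsection{Results and ideas of proof}\label{SS_results}
Let $\Gamma\neq\{1\}$, and let $W$ be the finite Weyl group attached to $\Gamma$ by the McKay correspondence. Fix an isolated $\Gamma$-fixed point $J_0$ of some $H_m$, $m\geqslant 0$, and let $\kappa$ be the $\Gamma$-module $\C[x,y]/J_0$. Let $X_n$ be the variety of $\Gamma$-stable ideals $J\subset\C[x,y]$ with
$$\C[x,y]/J\cong\kappa\oplus(\C\Gamma)^{\oplus n}.$$
It is a projective symplectic resolution of $V_n/\Gamma_n$, and all such resolutions arise in this way, see \cite{BC,P}.

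Let $X_{n,n-1}\subset X_{n-1}\times X_n$ be the scheme of pairs $(J',J)$ with $J\subset J'$, with projections $\beta$ to $X_{n-1}$ and $\alpha$ to $X_n$. The quotients $J'/J$ form a vector bundle $\Q$ of rank $|\Gamma|$, and $\Q^\Gamma$ is a line bundle. Set
$$\E:=\Q\otimes(\Q^\Gamma)^{-1}.$$
The algebra $\C[x,y]\#\Gamma$ acts on $\E$. In Section \ref{SS_Ew} we define sheaves $\E^w$, $w\in W$, with an action of the same algebra and with $\E^1=\E$.

\begin{Thm}\label{Thm:wreath}
The scheme $X_{n,n-1}$ is an integral local complete intersection of dimension $2n$, and each $\E^w$ is a maximal Cohen-Macaulay sheaf on it. There are normalized Procesi bundles $\Pro^w_n$ on $X_n$, with $\Pro_0^w=\C$, and $\C[V_n]\#(\Gamma_{n-1}\times\Gamma)$-linear isomorphisms
\begin{equation}\label{eq:wreath}
\alpha_*(\beta^*\Pro^w_{n-1}\otimes\E^w)\cong\Pro^w_n\qquad(n\geqslant1,\ w\in W).
\end{equation}
Every Procesi bundle on $X_n$ is obtained from some $\Pro_n^w$ by tensoring with a line bundle and, possibly, with the sign character of $S_n$.
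\end{Thm}

In particular, on every resolution, the recursion $\Pro\mapsto\alpha_*(\beta^*\Pro\otimes\E)$ builds a Procesi bundle out of tautological bundles.

Now return to $S_n$. For a composition $\n=(n_1,\ldots,n_r)$ of $n$, put
$$S_\n:=\prod S_{n_i},\qquad H_\n:=\prod H_{n_i},\qquad \Pro_\n:=\Pro_{n_1}\boxtimes\cdots\boxtimes\Pro_{n_r}.$$
Taking the union of disjoint subschemes is a rational map $H_\n\dashrightarrow H_n$. Let $Z_\n\subset H_\n\times H_n$ be the closure of its graph, with reduced structure. We again write $\beta,\alpha$ for the two projections.

\begin{Thm}\label{Thm:Young}
For every $\n$, the variety $Z_\n$ is normal and Gorenstein, with canonical bundle $\beta^*\Str(1,\ldots,1)\otimes\alpha^*\Str(-1)$. There is a $\C[V_n]\#S_\n$-linear isomorphism
\begin{equation}\label{eq:Young}
\alpha_*\beta^*\Pro_\n\cong\Pro_n.
\end{equation}
\end{Thm}

We have $Z_{(n-1,1)}=H_{n,n-1}$ and $Z_{(1,\ldots,1)}=IH_n$. So the statements of both main theorems of \cite{L_ind} are special cases of Theorem \ref{Thm:Young}. For $IH_n$ we also determine when the singularities are better than Gorenstein, confirming Scala's conjecture.

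\begin{Thm}\label{Thm:sing}
$IH_n$ has rational singularities if and only if $n\leqslant7$. It is log canonical if and only if $n\leqslant8$.
\end{Thm}

Our proofs take Theorem \ref{Thm:Haiman} and the existence and classification of Procesi bundles as input. They do not give new proofs of those results.

To prove (\ref{eq:wreath}) and (\ref{eq:Young}) we start from the complex that sends one Procesi bundle to the other for formal reasons. Its length equals the codimension of its support, so it is a Cohen-Macaulay sheaf. This way of using dimension estimates comes from \cite{BKR,H2}. For Young subgroups the sheaf is generated by one section, and a dimension count identifies it with $\Str_{Z_\n}$.

For wreath products we deform the Kleinian singularity. Outside of codimension $2$, the deformed $X_{n,n-1}$ is the nested Hilbert scheme of a family of smooth surfaces, where the sheaf is known from the previous case. The Cohen-Macaulay property then determines it everywhere. Deformations are used in a similar way in \cite{BR,L_Procesi}.

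Theorem \ref{Thm:sing} is proved by comparing $IH_n$ with fiber powers of versal deformations of simple curve singularities.

\subsection{Conventions and notation}
The base field is $\C$. Pullbacks and pushforwards are derived unless written as $R^0$. A tilde denotes a family over the vector space $\h$ of Section \ref{SS_Klein}, and a subscript $c\in\h$ denotes a fiber. Products, tensor powers and symmetric powers of families are taken over $\h$. We write $\mathcal T$ for the tautological bundle on $H_n$ and put $\Str(1):=\det\mathcal T$. The open subset of $V_n$ where the $n$ points are distinct is denoted by $V_n^0$.

\section{Preliminaries on Hilbert schemes}\label{S_Hilb}
We need the following complements to Theorem \ref{Thm:Haiman}, see \cite[Sections 3 and 5]{H1}.

\begin{Prop}\label{Prop:Haiman}
\begin{enumerate}
\item For $J\in H_n$ and any $k$, the kernel of the algebra map $\C[x_k,y_k]\to(\Pro_n)_J$ is $J$.
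\item $\Pro_n^*\cong\Pro_n(-1)\otimes\sgn$, compatibly with the actions of $\C[V_n]$ and $S_n$.
\item $IH_n$ is the blow-up of $V_n$ at the ideal generated by the alternating polynomials. This ideal generates $\eta^*\Str(1)$, and $K_{IH_n}\cong\eta^*\Str(-1)$.
\end{enumerate}
\end{Prop}

The punctual Hilbert scheme $H_a^0\subset H_a$ is irreducible of dimension $a-1$, \cite{Br}.

Over the formal neighborhood of a cycle $\sum a_kp_k$, the varieties $H_n,IH_n,Z_\n$ are disjoint unions of products of varieties of the same kind, with one factor for each $p_k$; compare \cite[Lemma 3.3.1]{H1}. They depend only on the formal neighborhoods of the points $p_k$ in $\C^2$. So statements about them that can be checked on completions also hold for smooth families of surfaces. We refer to this as {\it locality}.

A proper morphism from a variety of dimension $N$ is {\it semismall} if, for all $d$, the locus in the target where the fiber has dimension $d$ has dimension at most $N-2d$. Projective, generically finite morphisms from smooth symplectic varieties are semismall, by \cite[Lemma 2.11]{K} and Stein factorization. Composing with a finite morphism preserves this property.

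\begin{Lem}\label{Lem:semismall}
The fiber product of two semismall morphisms from $N$-dimensional varieties has dimension at most $N$.
\end{Lem}
\begin{proof}
The part where the fibers have dimensions $d,d'$ has dimension at most $N-2\max(d,d')+d+d'$.
\end{proof}

\section{Preliminaries on deformations and Procesi bundles}
In this section $\Gamma\ne\{1\}$ and $\kappa$ are fixed as in Section \ref{SS_results}.

\subsection{Kleinian singularities}\label{SS_Klein}
Let $\h$ be the space of central elements $c\in\C\Gamma$ with trace zero in the regular representation. Put
$$B:=(\C[\h]\langle x,y\rangle\#\Gamma)/([x,y]-c),$$
graded by $\deg x=\deg y=1$ and $\deg\h^*=2$. Let $e\in\C\Gamma$ be the averaging idempotent. We use the following facts, see \cite{CBH} and \cite{EG} for (i), (ii), and \cite[Theorem 1.2]{CB} together with \cite[Section 8]{CBH} for (iii).

\begin{itemize}
\item[(i)] The center of $B$ is isomorphic to $eBe$. Its spectrum $\tY$ is the pullback of the semiuniversal deformation of $\C^2/\Gamma$ under $\h\to\h/W$. The fibers $Y_c$ are irreducible normal surfaces, smooth for generic $c$. The group $W$ acts on $\tY$ by graded Poisson automorphisms that are trivial on $Y_0$.
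\item[(ii)] Let $\tY^\circ$ be the smooth locus of $\tY\to\h$. Over $\tY^\circ$, the module $Be$ is a vector bundle $\R$, and $B=\mathcal End(\R)$. The fibers of $\R$ are precisely the simple $B_c$-modules that are isomorphic to $\C\Gamma$ over $\Gamma$.
\item[(iii)] Let $\tM$ be the scheme of pairs consisting of $c\in\h$ and a $B_c$-module structure on the $\Gamma$-module $\C\Gamma$. It is a complete intersection, flat over $\h$. Every fiber $M_c$ is integral, and the simple modules form a smooth dense open subset of it. The action of $eBe$ on the line $(\C\Gamma)^\Gamma$ defines $s:\tM\to\tY$, the categorical quotient by $\operatorname{GL}(\C\Gamma)^\Gamma$.
\end{itemize}

\subsection{Deformation of $X_n$}
Let $U:=\kappa\oplus(\C\Gamma)^{\oplus n}$. Consider quadruples $(x,y,i,j)$, where $x,y$ make $U$ a $\C\langle x,y\rangle\#\Gamma$-module, $i\in U^\Gamma$, $j\in(U^*)^\Gamma$, and
\begin{equation}\label{eq:moment}
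[x,y]+ij=c,\qquad c\in\h.
\end{equation}
A quadruple is {\it stable} if $i$ generates $U$. Let $\tX_n$ be the quotient of the stable locus by $\operatorname{GL}(U)^\Gamma$. This is a family of Nakajima quiver varieties, \cite{Nak}. It is smooth and symplectic over $\h$, and projective over the affine quotient $\mathfrak M$. For $c=0$ stability forces $j=0$, and the fiber is $X_n$. The $\C^\times$-action contracts $\tX_n$ into $X_n$. So $\tX_n$ is irreducible of relative dimension $2n$, and $\tX_0\cong\h$.

We denote a quadruple by its underlying space. An {\it extension} of a quadruple $U'$ by a $B_c$-module $Q$ is a quadruple $U$ with a surjection $U\to U'$ that respects all the data and has kernel $Q$.

\begin{Lem}\label{Lem:ext}
Let $U'\in X_{n-1,c}$, and let $Q$ be the simple module given by a point of $Y_c^\circ$. The stable extensions of $U'$ by $Q$, up to rescaling $Q$, form a nonempty projective space. For fixed $U'$, it is a point for all but finitely many $Q$.
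\end{Lem}
\begin{proof}
Extensions are classified by the middle cohomology of the complex
$$\Hom_\Gamma(U',Q)\to\Hom_\Gamma(U',Q\otimes\C^2)\oplus Q^\Gamma\to\Hom_\Gamma(U',Q).$$
Here the first map changes a $\Gamma$-equivariant splitting and the second is the off-diagonal block of (\ref{eq:moment}). Since $Q\cong\C\Gamma$, the terms have dimensions $u,2u+1,u$, where $u=\dim U'$. The first map is injective because $i'$ generates $U'$. The cokernel of the second is dual to the space of module maps $Q\to U'$ killed by $j'$, which is zero for all but finitely many $Q$. So the middle cohomology is nonzero, and it is a line for all but finitely many $Q$.

The submodule generated by $i$ surjects onto $U'$, and it meets $Q$ in $0$ or $Q$. So an extension is stable if and only if it does not split.
\end{proof}

Adding $n$ modules from $\tM$ to the quadruple in $\tX_0$ defines a Poisson morphism $\sigma:\Sym^n\tY\to\mathfrak M$.

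\begin{Lem}\label{Lem:rho}
The morphism $\tX_n\to\mathfrak M$ factors as $\sigma\circ\rho$, where $\rho:\tX_n\to\Sym^n\tY$ is projective, birational and Poisson. Each $X_{n,c}$ is connected and semismall over $\Sym^nY_c$.
\end{Lem}
\begin{proof}
The morphism $\sigma$ is finite, since it is graded and only the vertex maps to the vertex. It is generically injective by the Jordan-H\"older theorem. So it is the normalization of its image. By Lemma \ref{Lem:ext}, applied $n$ times, this image lies in the image of $\tX_n$. The two images coincide for dimension reasons.

The scheme-theoretic fiber of $\tX_n\to\mathfrak M$ through a general point of $X_n$ is a reduced point, since this is so for the Hilbert-Chow morphism on $X_n$. Hence $\tX_n$ is birational onto its image, and we get $\rho$. The fibers of $\rho$ are connected by Zariski's main theorem, so $X_{n,c}$ is connected. It surjects onto $\Sym^nY_c$, which has the same dimension, and semismallness follows.
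\end{proof}

For $w\in W$ put $\rho^w:=\Sym^n(w)\circ\rho$. When working with $\rho^w$, we also compose the structure morphism $\tX_n\to\h$ with $w$. The open set $\tX_n^\circ:=\rho^{-1}(\Sym^n\tY^\circ)$ is the same for all $w$.

\begin{Lem}\label{Lem:Hilb}
The morphism $\rho^w:\tX_n^\circ\to\Sym^n\tY^\circ$ is the Hilbert-Chow morphism of $\Hilb_n(\tY^\circ/\h)$.
\end{Lem}
\begin{proof}
Both are projective crepant resolutions of the same $\mathbb Q$-factorial variety, so they are isomorphic in codimension $1$. For $n\leqslant 1$ both are isomorphisms. For $n\geqslant2$ the Hilbert scheme has exactly one exceptional divisor. So on both resolutions the negative of this divisor is relatively ample, and the two are isomorphic.
\end{proof}

Let $\F_n$ be the pushforward to $\tX_n^\circ$ of the structure sheaf of the isospectral Hilbert scheme of $\tY^\circ/\h$. By locality it is a vector bundle. It is a module over $\Str_{\tY^n}\#S_n$.

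\subsection{Classification of Procesi bundles}
Let $X_{n,\p}$ be the universal graded Poisson deformation of $X_n$. Its base is $\p=H^2(X_n,\C)$. The Namikawa Weyl group $\mathbb W$ is $W\times\Z/2\Z$ for $n\geqslant2$ and $W$ for $n=1$. Let $\mathbf H$ be the symplectic reflection algebra of $\Gamma_n$ with $t=0$ and with the other parameters treated as variables, \cite{EG}. We use two results.

\begin{itemize}
\item[(a)] (Namikawa, \cite{Nam}.) Every graded Poisson deformation of $V_n/\Gamma_n$ is, in a unique way, a pullback of $\Spec\C[X_{n,\p}]^{\mathbb W}\to\p/\mathbb W$.
\item[(b)] (Losev, \cite[Section 6]{L_iso} and \cite[Theorem 1.1 and its proof]{L_Procesi}, based on \cite{BK}.) A normalized Procesi bundle extends uniquely to an equivariant bundle on $X_{n,\p}$. The extension has no higher self-extensions, and its endomorphism algebra is $\mathbf H$, for a unique linear identification of the parameter spaces. This gives an isomorphism of graded Poisson deformations between $\C[X_{n,\p}]$ and the center of $\mathbf H$. Such isomorphisms form a $\mathbb W$-torsor, and each comes from exactly one normalized Procesi bundle.
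\end{itemize}

Setting the parameter of the transpositions in $\mathbf H$ to zero gives $\A_n:=B^{\otimes n}\#S_n$. The center of this algebra is $\C[\Sym^n\tY]$.

\begin{Prop}\label{Prop:Procesi}
For each $w\in W$ there is a vector bundle $\tP^w_n$ on $\tX_n$ with the following properties.
\begin{enumerate}
\item $R\End(\tP_n^w)=\A_n$, and the center acts through $\rho^w$. The restriction $\Pro_n^w$ to $X_n$ is a normalized Procesi bundle.
\item Over $\tX_n^\circ$ there is an $\A_n$-linear isomorphism $\tP_n^w\cong\R^{\boxtimes n}\otimes_{\Str_{\tY^n}}\F_n$.
\end{enumerate}
Every Procesi bundle on $X_n$ is obtained from some $\Pro_n^w$ by the twists in Theorem \ref{Thm:wreath}.
\end{Prop}
\begin{proof}
{\it Step 1}. The family $\tX_n$ is pulled back from $X_{n,\p}$ along a linear map $\h\to\p$. An isomorphism as in (b) presents $\Sym^n\tY$ as the pullback of $\Spec\C[X_{n,\p}]$ along a second linear map. Now $\rho^w$ identifies the graded Poisson deformations $\C[\tX_n]$ and $\C[\Sym^n\tY]$. By (a), the two linear maps agree in $\p/\mathbb W$, so they differ by an element of $\mathbb W$. After we modify the isomorphism by this element, it restricts to $(\rho^w)^*$, by the uniqueness in (a). So (b) gives a bundle $\tP$ that satisfies (1) and has $\tP^{\Gamma_n}=\Str$.

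For $n\geqslant2$, the {\it sign twist} $\tP\otimes\sgn\otimes(\tP^{\sgn})^{-1}$ has the same properties. Here we view $\sgn$ as a character of $\Gamma_n$, and we use the automorphism of $\A_n$ that fixes $B^{\otimes n}$ and multiplies permutations by their signs.

{\it Step 2}. By (ii), over $\tX_n^\circ$ we have $\tP=\R^{\boxtimes n}\otimes_{\Str_{\tY^n}}\F$ with $\F:=\tP^{\Gamma^n}$. Moreover, $\F^{S_n}=\Str$ and $\rho^w_*\mathcal End(\F)=\Str_{\tY^n}\#S_n$. In particular, $\rho^w_*\F$ is generated over $\Str_{\tY^n}$ by the invariant section $1$. For $n\leqslant 1$ this proves (2), so let $n\geqslant 2$.

Complete at a cycle with one double point and no other multiple points. The resolution becomes a completion of $T^*\mathbb P^1$ times an affine space, and $\F$ becomes a sum of $n!/2$ copies of $\Str\oplus\Str(d)$, where $\Str(d)=\F^{\sgn}$. The vanishing of $\Ext^1$ gives $|d|\leqslant1$. We have $d\ne0$, because the endomorphism algebra is not a matrix algebra over its center. (This computation is as in \cite[Section 3.3]{L_ind}.) The number $d$ does not depend on the cycle, and the sign twist replaces it by $-d$. Let $\tP_n^w$ be the choice with $d=1$.

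Then $\F$ is generated by $1$ outside of codimension $2$. There, both $\F$ and $\F_n$ are the quotient of the ordinary pullback of $\Str_{\tY^n}$ by its torsion. Both are vector bundles, so $\F\cong\F_n$. This is (2).

{\it Step 3}. The bundles $\Pro_n^w$ and, for $n\geqslant2$, their sign twists are pairwise distinct. Indeed, $w$ is recovered from the identification of parameters in (b), and a bundle is distinguished from its sign twist by $d$. So we have found $|\mathbb W|$ normalized Procesi bundles. By (b) there are no others.
\end{proof}

\section{The kernel of induction}
Let $\mathfrak b$ be $\h$ or a point. Let $A$ be a $\C[\mathfrak b]$-algebra that is free as a module and has a resolution $C_\bullet$ of length $\ell$ by finitely generated projective $A\otimes_{\C[\mathfrak b]}A^{opp}$-modules. For $A=\C[V]\#G$ we take the Koszul resolution, with $\ell=\dim V$. For $A=\A_m$ we can take $\ell=2m$, because the minimal graded resolution specializes at $0\in\h$ to the Koszul resolution.

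Let $X',X$ be smooth over $\mathfrak b$, and let $\Pro',\Pro$ be vector bundles on them with actions of $A$. Then
$$K_\bullet:=\Pro'^*\otimes_AC_\bullet\otimes_A\Pro$$
is a complex of vector bundles of length $\ell$ on $X'\times_{\mathfrak b}X$, with $H_0(K_\bullet)=\Pro'^*\otimes_A\Pro$. A central element of $A$ acts on the homology in the same way through $\Pro'$ and through $\Pro$. Let $p',p$ be the two projections.

\begin{Lem}\label{Lem:kernel}
\begin{enumerate}
\item If the homology of $K_\bullet$ is supported in codimension at least $\ell$, then $K_\bullet$ is a resolution of $H_0(K_\bullet)$. This sheaf, if nonzero, is Cohen-Macaulay of pure codimension $\ell$.
\item If $\mathfrak b$ is a point and $R\End(\Pro')=A$, then $p_*(p'^*\Pro'\otimes K_\bullet)\cong\Pro$. The isomorphism commutes with $A$ and with all endomorphisms of $\Pro$ that commute with $A$.
\end{enumerate}
\end{Lem}
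\begin{proof}
In (1), the higher homology vanishes by the acyclicity lemma of \cite{PS}. So $H_0$ has projective dimension at most $\ell$ and support of codimension at least $\ell$, and the claim follows.

In (2), the terms of $p'^*\Pro'\otimes K_\bullet$ have no higher direct images. Their direct images form the complex $C_\bullet\otimes_A\Pro$. It resolves $\Pro$, because $C_\bullet\to A$ is a homotopy equivalence of complexes of right $A$-modules.
\end{proof}

\begin{Rem}\label{Rem:general}
Let $G'\subset G\subset\operatorname{Sp}(V)$ be finite, let $\Pro',\Pro$ be Procesi bundles on resolutions $X',X$ of $V/G',V/G$, and let $A=\C[V]\#G'$. The homology of $K_\bullet$ is supported on $X'\times_{V/G}X$. By Lemma \ref{Lem:semismall}, both parts of Lemma \ref{Lem:kernel} apply. So $\Pro$ is always obtained from $\Pro'$ by means of a Cohen-Macaulay sheaf of dimension $\dim V$. We identify this sheaf only in the situations of Theorems \ref{Thm:wreath} and \ref{Thm:Young}.
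\end{Rem}

\section{Proof of (\ref{eq:Young}) for Young subgroups}
Take $A=\C[V_n]\#S_\n$, $\Pro'=\Pro_\n$ and $\Pro=\Pro_n$. By Remark \ref{Rem:general}, $K_\bullet$ resolves the Cohen-Macaulay sheaf $\K:=\Pro_\n^*\otimes_A\Pro_n$, which has pure dimension $2n$. The invariant sections of the two factors give a section $1\otimes1$ of $\K$.

\begin{Prop}\label{Prop:Young}
The section $1\otimes1$ identifies $\K$ with $\Str_{Z_\n}$, and $Z_\n$ is normal.
\end{Prop}
\begin{proof}
{\it Step 1}. Let $e_\n\in\C S_\n$ be the averaging idempotent. The bundle $\Pro_n$ is a quotient of $\C[V_n]\otimes\Str=Ae_\n\otimes\Str$. So $\K$ is a quotient of $\Pro_\n^*e_\n\boxtimes\Str=\Str_{H_\n\times H_n}$. Thus $\K=\Str_Z$ for a Cohen-Macaulay closed subscheme $Z$ of pure dimension $2n$. Over $V_n^0/S_n$ the groups act freely, and $Z$ is the graph of $V_n^0/S_\n\to V_n^0/S_n$.

{\it Step 2}. Let $(J_1,\ldots,J_r,J)\in Z$. The cycle of $J$ is the sum of the cycles of the $J_i$. The fiber of $\K$ at this point is dual to
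$$\Hom_A\big((\Pro_n)_J,(\Pro_\n)_{(J_1,\ldots,J_r)}\big).$$
A nonzero element of this space sends the generator $1$ to a nonzero $S_\n$-invariant element, hence to a nonzero multiple of $1$. By (1) of Proposition \ref{Prop:Haiman}, $J\subset J_i$ for all $i$.

{\it Step 3}. Stratify $Z$ by the multiplicities of the cycles. Consider a point of $\C^2$ at which $J_i$ has multiplicity $a_i$. Put $a:=\sum a_i$, and let $q>0$ be the number of nonzero $a_i$. The point and the localizations of the ideals at it vary in a closed subset of the irreducible variety
$$\C^2\times H_a^0\times\prod_{a_i>0}H^0_{a_i},$$
whose dimension is $2a+1-q$. If $q=1$, then by Step 2 the two local ideals coincide, and the subset has dimension at most $a+1$. If $q=2$ and $a\geqslant3$, then some $a_i\geqslant2$. In this case the subset is proper, because $(y,x^a)\not\subset(x,y^{a_i})$.

So the contribution of the point is at most $2a$ for $a=1$, at most $2a-1$ for $a=2$, and at most $2a-2$ for $a\geqslant3$.

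{\it Step 4}. By Step 3, the part of $Z$ over $V_n^0/S_n$ is dense. So $Z$ is irreducible and generically reduced. Being Cohen-Macaulay, it is reduced, and $Z=Z_\n$.

Also by Step 3, outside of codimension $2$ the cycle of $J$ has at most one double point and no other multiple points. By locality, $Z_\n$ is there formally isomorphic to the product of an affine space with $Z_{(2)}=H_2$ or with $Z_{(1,1)}=\operatorname{Bl}_\Delta V_2$. Both are smooth, so $Z_\n$ is normal by Serre's criterion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:Young}]
Formula (\ref{eq:Young}) follows from Proposition \ref{Prop:Young} and (2) of Lemma \ref{Lem:kernel}. It remains to compute the dualizing sheaf. Since $H_\n\times H_n$ is symplectic, this sheaf is $\mathcal Ext^{2n}(\Str_{Z_\n},\Str)$.

The complex $K_\bullet$ is the $S_\n$-invariant part of the Koszul complex of the commuting operators $v\otimes1-1\otimes v$, $v\in V_n^*$, on $\Pro_\n^*\boxtimes\Pro_n$. The representation $\Lambda^{2n}V_n$ is trivial. So the dual complex is, up to a shift by $2n$, given by the same construction for $\Pro_\n\boxtimes\Pro_n^*$. By (2) of Proposition \ref{Prop:Haiman},
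$$\Pro_\n\boxtimes\Pro_n^*\cong(\Pro_\n^*\boxtimes\Pro_n)\otimes\big(\Str(1,\ldots,1)\boxtimes\Str(-1)\big).$$
This isomorphism respects the operators. It is $S_\n$-equivariant, because the two signs cancel. Hence the dualizing sheaf is the restriction of $\Str(1,\ldots,1)\boxtimes\Str(-1)$.
\end{proof}

\section{Proof of (\ref{eq:wreath}) for wreath products}
\subsection{Deformation of $X_{n,n-1}$}
Let $\tX_{n,n-1}\subset\tX_{n-1}\times\tX_n$ be the scheme of pairs $(U',U)$ that admit a map $U\to U'$ respecting all the data. By stability, such a map is unique and surjective, and its existence is a closed condition. This is the analog, for the minimal imaginary root, of the Hecke correspondences of \cite{Nak}. Its zero fiber is $X_{n,n-1}$.

The kernels form a bundle $\widetilde\Q$ of $B$-modules, which defines $s:\tX_{n,n-1}\to\tY$. The quadruples $U$ and $U'\oplus Q$ have the same image in $\mathfrak M$.

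\begin{Prop}\label{Prop:nested}
The scheme $\tX_{n,n-1}$ is an integral local complete intersection, flat over $\h$, with integral fibers of dimension $2n$. We have $\rho\circ\alpha=\rho\circ\beta+s$. The complement of $\tX^\circ_{n,n-1}:=\alpha^{-1}(\tX_n^\circ)$ has codimension at least $2$.
\end{Prop}
\begin{proof}
{\it Step 1}. Fix a $\Gamma$-submodule $Q\cong\C\Gamma$ of $U$ and put $U':=U/Q$. Let $N$ be the scheme of stable quadruples on $U$ such that $x,y$ preserve $Q$ and $j(Q)=0$. It is a principal bundle over $\tX_{n,n-1}$ for the stabilizer of $Q$ in $\operatorname{GL}(U)^\Gamma$. We claim that the morphism $N\to\tM$ given by restriction to $Q$ is smooth.

Indeed, $N$ is cut out by (\ref{eq:moment}) in an open subset of an affine space over $\tM$. The equation takes values in $\Hom_\Gamma(U',U)$. Its differential along the affine space is
$$(\dot x,\dot y,u,z)\mapsto \dot xy'-y\dot x+x\dot y-\dot yx'+uj'+iz,$$
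where $\dot x,\dot y:U'\to U$ form an equivariant pair, $u\in U^\Gamma$ and $z\in(U'^*)^\Gamma$. Suppose that $\xi\in\Hom_\Gamma(U,U')$ is orthogonal to the image under the trace pairing. Then $\xi x=x'\xi$, $\xi y=y'\xi$ and $\xi i=0$. By stability, $\xi=0$. This proves the claim.

By (iii), $\tX_{n,n-1}$ is a local complete intersection, flat over $\h$, with reduced fibers. In each fiber, $s^{-1}(Y_c^\circ)$ is smooth and dense.

{\it Step 2}. The morphism
$$(\beta,s):s^{-1}(Y_c^\circ)\to X_{n-1,c}\times Y_c^\circ$$
is proper, because $X_{n,c}$ is projective over $\mathfrak M$ and the image of $U$ in $\mathfrak M$ is determined by $U'$ and $s$. By Lemma \ref{Lem:ext}, its fibers are nonempty and connected, and the general fiber is a point. The target is connected of dimension $2n$. So the smooth variety $s^{-1}(Y_c^\circ)$ is irreducible of dimension $2n$. Hence all fibers of $\tX_{n,n-1}$ are integral, and so is $\tX_{n,n-1}$.

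{\it Step 3}. The equality $\rho\circ\alpha=\rho\circ\beta+s$ holds after composing with $\sigma$. Its right hand side is dominant and $\sigma$ is generically injective, so the equality holds. With Step 2, it shows that $\tX^\circ_{n,n-1}$ meets every fiber over $\h$. It contains the whole fiber when $Y_c$ is smooth. The claim about codimension follows.
\end{proof}

\subsection{The sheaves $\E^w$}\label{SS_Ew}
Let $\iota$ be the inclusion of the smooth open subset $s^{-1}(\tY^\circ)$ into $\tX_{n,n-1}$. Define
$$\widetilde\E^w:=R^0\iota_*\,(w\circ s)^*\R,\qquad \E^w:=\widetilde\E^w|_{X_{n,n-1}}.$$
By flat base change along $N\to\tM$, the sheaf $\E^w$ comes from an equivariant sheaf on $M_0$ that depends only on $\Gamma$ and $w$, and not on $n$ or $\kappa$.

By (ii), the action map $s^*\R\otimes\widetilde\Q^\Gamma\to\widetilde\Q$ is an isomorphism on $s^{-1}(\tY^\circ)$. This open set has complement of codimension at least $2$ in a Cohen-Macaulay scheme. So $\widetilde\E^1=\widetilde\Q\otimes(\widetilde\Q^\Gamma)^{-1}$, and $\E^1=\E$.

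\subsection{Proof of Theorem \ref{Thm:wreath}}
In view of Propositions \ref{Prop:Procesi} and \ref{Prop:nested}, it remains to prove (\ref{eq:wreath}) and that $\E^w$ is maximal Cohen-Macaulay. Form the complex $K_\bullet$ on $\tX_{n-1}\times\tX_n$ for $A=\A_{n-1}$, $\Pro'=\tP^w_{n-1}$ and $\Pro=\tP_n^w$. It has length $2n-2$, and the last tensor factor $B\subset\A_n$ acts on it. Put $\widetilde\K:=H_0(K_\bullet)$.

{\it Step 1}. Using the center of $B$, we view the homology of $K_\bullet$ as sheaves on $\tX_{n-1}\times\tY\times\tX_n$. The center of $\A_n$ lies in the center of $\A_{n-1}\otimes B$. So these sheaves are supported on
$$(\tX_{n-1}\times\tY)\times_{\Sym^n\tY}\tX_n.$$
By Lemmas \ref{Lem:semismall} and \ref{Lem:rho}, the fibers of this scheme over $\h$ have dimension at most $2n$. Those of $\tX_{n-1}\times\tX_n$ have dimension $4n-2$.

By Lemma \ref{Lem:kernel}, $K_\bullet$ resolves $\widetilde\K$, which is Cohen-Macaulay of pure dimension $2n+\dim\h$. By the bound on the fibers, $\widetilde\K$ is flat over $\h$. In particular, all of its associated points lie over $\tX_n^\circ$.

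{\it Step 2}. We compute $\widetilde\K$ over $\tX_n^\circ$. There it is supported in $\tX^\circ_{n-1}\times\tX^\circ_n$, a product of Hilbert schemes by Lemma \ref{Lem:Hilb}. By (2) of Proposition \ref{Prop:Procesi} and the Morita equivalence (ii) in the first $n-1$ factors,
$$\widetilde\K\cong\big(\F_{n-1}^*\otimes_{\Str_{\tY^{n-1}}\#S_{n-1}}\F_n\big)\otimes_{\Str_{\tY}}\R,$$
where $\Str_{\tY}$ acts through the last factor. Apply Proposition \ref{Prop:Young} with $\n=(n-1,1)$, and locality. The sheaf in brackets is then the structure sheaf of the closure of the graph of the union map $\tX_{n-1}^\circ\times\tY^\circ\dashrightarrow\tX_n^\circ$.

By Proposition \ref{Prop:nested}, $(\beta,w\circ s,\alpha)$ embeds $\tX^\circ_{n,n-1}$ as an integral closed subscheme of the same dimension as this closure, and its general point lies on the graph. So the two coincide. We get a $B$-linear isomorphism between the restriction of $\widetilde\K$ and the bundle $(w\circ s)^*\R$ on $\tX^\circ_{n,n-1}$.

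{\it Step 3}. By Step 1, a local section of $\widetilde\K$ that vanishes over $\tX_n^\circ$ is zero. So, by Step 2, the ideal of $\tX_{n,n-1}$ annihilates $\widetilde\K$. Hence $\widetilde\K$ is a maximal Cohen-Macaulay sheaf on $\tX_{n,n-1}$. By Proposition \ref{Prop:nested}, it has depth at least $2$ along the complement of $\tX^\circ_{n,n-1}$. It is therefore the ordinary direct image of its restriction to $\tX^\circ_{n,n-1}$. The same is true for $\widetilde\E^w$, by its definition and the smoothness of $s^{-1}(\tY^\circ)$. Thus
$$\widetilde\K\cong\widetilde\E^w$$
as sheaves of $B$-modules.

{\it Step 4}. By flatness, the restriction of $K_\bullet$ to $X_{n-1}\times X_n$ resolves $\E^w$, and $\E^w$ is maximal Cohen-Macaulay on $X_{n,n-1}$. This restriction is the complex attached to $A=\C[V_{n-1}]\#\Gamma_{n-1}$ and the bundles $\Pro^w_{n-1},\Pro^w_n$. Now (2) of Lemma \ref{Lem:kernel} gives (\ref{eq:wreath}), linearly over $A\otimes(\C[x_n,y_n]\#\Gamma)$. \qed

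\section{On singularities of $IH_n$}
For normal Gorenstein varieties, rational, canonical and log terminal singularities are the same, see \cite[Section 5.2]{KM}.

\subsection{Fiber powers of versal families}
Let $f$ be $y^2+x^{k+1}$ (type $A_k$, $k\geqslant1$) or $xy^2+x^{k-1}$ (type $D_k$, $k\geqslant4$). Let $f_t$, $t\in\C^k$, be the miniversal deformation. It is obtained by adding multiples of $1,x,\ldots,x^{k-1}$ in the first case and of $1,x,\ldots,x^{k-2},y$ in the second. Put
$$F_n(f):=\{(t,p_1,\ldots,p_n)\in\C^k\times V_n\mid f_t(p_1)=\cdots=f_t(p_n)=0\}.$$
This is a complete intersection. It is smooth unless some $p_i$ is a singular point of $\{f_t=0\}$. That happens in codimension $2$, so $F_n(f)$ is normal.

\begin{Lem}\label{Lem:versal}
$F_n(f)$ is canonical for $n\leqslant7$ and log canonical for $n=8$.
\end{Lem}
\begin{proof}
{\it Step 1}. We use induction on $k+n$, starting with the points other than the origin. If $t\neq0$, the singularities $f_i$ of $\{f_t=0\}$ are of type $A$ or $D$ with smaller $k$, and the family is simultaneously versal for them, see \cite{GLS}. So $F_n(f)$ is analytically the product of a smooth germ and germs of varieties $F_{n_i}(f_i)$ with $n_i\leqslant n$. If $t=0$, some $p_i$ is nonzero, and we get the product of a smooth germ and a germ of $F_{n'}(f)$ with $n'<n$. So the claim holds away from the origin.

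{\it Step 2}. Grade the variables so that $f_t$ is homogeneous of degree $1$. All degrees are positive. The canonical bundle of $F_n(f)$ has a generator of degree
$$b=\sum\deg t_i+n(\deg x+\deg y-1).$$
A direct computation gives
$$b=\frac{k(k+3)-n(k-1)}{2(k+1)}\ \text{ for }A_k,\qquad b=\frac{k^2-n(k-2)}{2(k-1)}\ \text{ for }D_k.$$
For $n=8$ the numerators are $k^2-5k+8>0$ and $(k-4)^2\geqslant0$. For $n\leqslant7$ both numerators are positive.

{\it Step 3}. We conclude by the usual criterion for cones, compare \cite{Fl}. Rescale the degrees, and $b$ with them, to be integers. The weighted blow-up of the origin is, \'etale locally, a finite quotient of $\Sigma\times\C$, where $\Sigma$ is a slice to a nonzero $\C^\times$-orbit. The generator pulls back to $z^{b-1}dz\wedge\omega_\Sigma$, where $z$ is the coordinate on $\C$ and $\omega_\Sigma$ generates $K_\Sigma$. The pair $(\Sigma\times\C,(1-b)\{z=0\})$ is log terminal if $\Sigma$ is and $b>0$. It is log canonical if $\Sigma$ is and $b\geqslant0$. These properties pass to $F_n(f)$, by \cite[Lemma 2.30, Proposition 5.20]{KM}.
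\end{proof}

\subsection{Proof of Theorem \ref{Thm:sing}}
{\it Step 1}. Let $n\leqslant8$. The loci where $IH_n$ fails to be canonical or log canonical are closed and stable under $(\C^\times)^2$. So it suffices to consider a point $(0,J)$ with $J$ monomial.

The ideal $J$ contains at least two cubic monomials. So it contains $xy^2$, or $x^2y$, or both $x^3$ and $y^3$. Hence, after a linear change of coordinates, it contains $f=xy^2+x^{k-1}$ for some $k\geqslant4$.

Let $E$ be the space of polynomials in $x,y$ of degree at most $d$, with $d$ large. Put
\begin{align*}
F&:=\{(g,p)\in E\times V_n\mid g(p_1)=\cdots=g(p_n)=0\},\\
F'&:=\{(g,p,I)\in E\times IH_n\mid g\in I\}.
\end{align*}
By versality, near $(f,0)$ the scheme $F$ is analytically the product of $F_n(f)$ and a smooth germ.

The scheme $F'$ is the total space of the kernel of the surjection $E\otimes\Str_{IH_n}\to\eta^*\mathcal T$. So it is normal and Gorenstein, and its canonical bundle is the pullback of $\Str(-1)\otimes\det\mathcal T=\Str$. The projection $F'\to F$ is proper, and it is an isomorphism where the $p_i$ are distinct. Over a neighborhood of $(f,0)$ it is thus a proper birational morphism of normal varieties with trivial canonical bundles. Such a morphism is crepant.

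By Lemma \ref{Lem:versal}, at $(f,0,J)$ the variety $F'$ is canonical for $n\leqslant7$ and log canonical for $n=8$. The same then holds for $IH_n$ at $(0,J)$.

{\it Step 2}. The converse is Scala's computation, \cite{S}, which we recall. By (3) of Proposition \ref{Prop:Haiman}, and since invertible functions on $V_n^0$ are constant, $K_{IH_n}$ is locally generated by $\Delta^{-1}\prod dx_i\wedge dy_i$. Here $\Delta$ is an alternating polynomial that locally generates $\eta^*\Str(1)$.

The least order of an alternating polynomial along the small diagonal is the sum $d_n$ of the degrees of $n$ lowest degree monomials in $x,y$. So the exceptional divisor of the blow-up of the small diagonal has log discrepancy $2n-2-d_n$ over $IH_n$. We have $d_8=14$, and $d_{n+1}\geqslant d_n+3$ for $n\geqslant8$. The log discrepancy is therefore zero for $n=8$ and negative for $n\geqslant9$. \qed

\end{document}
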